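\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Kb}{\overline{K}}

\title[The Hitchin morphism up to birational equivalence]{On the Image of the Hitchin Morphism up to Birational Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Ng\^o conjectured that every spectral datum on a smooth projective variety $X$ comes from a Higgs bundle. For ${\rm GL}_n$ this is known on surfaces and in rank two, and it is false in general. We prove that the conjecture holds in all ranks on a single blow-up of $X$ whenever the core of $X$ has dimension at most two. This covers all threefolds not of general type and all varieties of Kodaira dimension $0$, $1$ or $2$. In rank three, we prove it on a single blow-up of every $X$. The bound on the core is optimal: there is a threefold such that the conjecture fails on every smooth projective variety dominating it. We also show that the blow-up cannot be omitted.
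\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero. Let $X$ be a smooth projective variety, and let $\sM^n_X$ be the stack of Higgs bundles $(E,\theta)$ on $X$, with $E$ locally free of rank $n$. The characteristic polynomial of $\theta$ defines the Hitchin morphism \cite{Hit}
\[
h_X:\sM^n_X\longrightarrow \mathscr{B}^n_X=\bigoplus_{i=1}^n H^0(X,S^i\Omega^1_X).
\]
It is surjective for curves. In higher dimension, Chen and Ng\^o \cite{CN} showed that it factors through a morphism $sd^n_X:\sM^n_X\to\sA^n_X$ to the closed subscheme
\[
\sA^n_X={\rm Sect}\big(X,{\rm Chow}^n(T^*X/X)\big)\subseteq\mathscr{B}^n_X,
\]
whose points are called \emph{spectral data}.

\begin{conj}[Conjecture 5.2 in \cite{CN}, for ${\rm GL}_n$]\label{conj}
The morphism $sd^n_X$ is surjective on $k$-points.
\end{conj}

Song and Sun \cite{SS} proved the conjecture for surfaces, building on the generically multiplicity free case in \cite{CN}. He and Liu \cite{HL} proved it for $n=2$. There are further positive results for hyperelliptic and $K$-trivial varieties \cite{PW1,PW2} and for cyclic spectral data \cite{Sun}. On the other hand, He, Liu and Zhang \cite{HLZ} found counterexamples in every dimension at least nine.

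The space $\sA^n_X$ is a birational invariant \cite[\S5]{SS}, while the image of $sd^n_X$ can only grow when $X$ is blown up. A given spectral datum comes from a reflexive Higgs sheaf \cite{HLM}, and hence from a Higgs bundle on a blow-up which depends on the datum. The counterexamples therefore leave open the birational form of the conjecture: does \emph{one} model of $X$ serve for all spectral data? In this article we determine for which values of the invariant
\[
c(X)=\max\{\,p \mid \text{there is a line bundle } N\subseteq\Omega^p_X \text{ with } \kappa(N)=p\,\}
\]
the answer is always positive. By Campana's theory \cite{Cam}, $c(X)$ is the dimension of the core of $X$. It is a birational invariant, it vanishes exactly for special varieties, and $c(X)\le\kappa(X)$ whenever $\kappa(X)\geq0$. By definition, $c(X)=\dim X$ if and only if $X$ is of general type.

\begin{thm}[Theorem \ref{main}]\label{A}
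Let $X$ be a smooth projective variety of any dimension. There is a birational morphism $X'\to X$, with $X'$ smooth and projective, such that
\begin{enumerate}
\item if $c(X)\le2$, then $sd^n_{X'}$ is surjective for every $n$;
\item with no assumption on $X$, $sd^n_{X'}$ is surjective for $n\le3$.
\end{enumerate}
\end{thm}

Part (1) applies to every threefold not of general type, and to every variety with $0\le\kappa(X)\le2$. It contains the theorem of Song and Sun, because on a smooth surface a Higgs bundle extends across finitely many points. Our second result shows that the bound $c(X)\le2$ is optimal, even if we allow arbitrary covers and discard a closed subset.

\begin{thm}[Theorem \ref{nomodel}]\label{B}
There are a smooth projective threefold $X$ and an integer $n_0$ with the following property. Let $X'$ be a smooth projective variety with a dominant rational map to $X$, let $U'\subseteq X'$ be a dense open subset, and let $n\ge n_0$. Then some $a\in\sA^n_{X'}(k)$ does not come from a Higgs bundle on $U'$.
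\end{thm}

The products $X\times\PP^{d-3}$ have $c=3$ and give examples in every dimension $d\ge3$. Finally, the blow-up is necessary in both parts of Theorem \ref{A}.

\begin{thm}[Theorem \ref{notinv}]\label{C}
There are a smooth projective surface $S$ and a smooth projective variety $X$ birational to $S\times\PP^5$ such that $sd^3_X$ is not surjective.
\end{thm}

We now outline the proofs. In \S2 we regard a spectral datum as a finite collection of one-forms with coefficients in an algebraic closure of $k(X)$. In \S3 we show that, after one finite extension, all these forms are defined over covers of a fixed variety of dimension at most $c(X)$. We also show that a family of rank three data with monodromy $\mathfrak S_3$ either has a constant splitting field or splits over covers of a fixed surface. Normal covers of a smooth surface are flat, and in \S4 we use this to flatten all the spectral covers at once.

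In \S5 we construct two singular germs of spectral covers which carry no maximal Cohen--Macaulay module of rank one. This kind of obstruction was used in \cite{HLZ}. For Theorem \ref{B}, the new point is to make the singularity move: in \S6 we obtain a family of spectral data on a fixed threefold whose obstructed points fill a dense open set. In \S7 we obtain the second germ by pulling back a spectral datum from a surface along a rational map.

We leave two questions open.
\begin{enumerate}
\item What is the least rank in which the birational form of the conjecture fails? It is at least $4$. Our $n_0$ is large, and we have not computed it.
\item Is the blow-up in Theorem \ref{A}(1) already necessary for threefolds?
\end{enumerate}

\section{Spectral data as integral one-forms}

In this section we set up the language used in the rest of the paper. Let $X$ be a smooth projective variety, let $K=k(X)$, and fix an algebraic closure $\Kb$. A \emph{form} is an element $\omega$ of $\Omega_{\Kb/k}=\Omega_{K/k}\otimes_K\Kb$. Its coefficients in a basis of $\Omega_{K/k}$ generate its field of definition $K(\omega)$.

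We call $\omega$ \emph{integral} at $x\in X$ if its coefficients in a basis of $\Omega^1_{X,x}$ are integral over $\OO_{X,x}$. The forms which are integral everywhere make up a $k$-vector space $\sE_X$. Integrality can be tested in codimension one, by looking at minimal polynomials. Hence a dominant rational map $X'\dashrightarrow X$ of smooth projective varieties gives an inclusion $\sE_X\subseteq\sE_{X'}$, which is an equality if the map is birational.

We say that $\omega$ is \emph{of the first kind} if it is regular on a smooth projective model of $K(\omega)$. By taking traces, it is enough to check this for some finite extension of $K(\omega)$. Elements of $\sE_X$ are of the first kind, and in particular they are closed.

The quotient map from the $n$-fold fibre product of $T^*X$ to ${\rm Chow}^n(T^*X/X)$ is finite, and $X$ is normal. Therefore restriction to the generic point identifies $\sA^n_X(k)$ with the set of Galois invariant sums
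\[
a=[\omega_1]+\dots+[\omega_n],\qquad \omega_i\in\sE_X .
\]
We say that $a$ \emph{splits} over a field if all the $\omega_i$ are defined over it. The Galois group of the smallest such field is the \emph{monodromy group} of $a$. Let $X_a\subseteq T^*X$ be the closure of the $\omega_i$, with its reduced structure. We say that $a$ is \emph{realized} on an open set if it is the spectral datum of a Higgs bundle on that set.

Direct sums of Higgs bundles correspond to sums of spectral data. So, as in \cite{SS}, it suffices to realize the data $a_\omega$ given by the Galois orbit of a single form $\omega$. We use the spectral correspondence \cite{BNR,CN} in the following form.

\begin{lem}\label{corr}
\begin{enumerate}
\item Let $\omega\in\sE_X$. Suppose that $E\subseteq K(\omega)$ is a locally free coherent $\OO_X$-subalgebra which locally contains the coefficients of $\omega$. Then $a_\omega$ is realized on $X$.
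\item A spectral datum with abelian monodromy group is realized on $X$.
\item Let $z$ be a point of the scheme $X_a$ which lies only on components of multiplicity one in $a$. If $a$ is realized near the image of $z$ in $X$, then $\widehat\OO_{X_a,z}$ has a maximal Cohen--Macaulay module of rank one.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the Higgs field is multiplication by $\omega$. In (2), the integral closure of $\OO_X$ in each $K(\omega_i)$ is the sum of its eigensheaves. These are reflexive of rank one, hence invertible (cf.\ \cite{Rob}), and (1) applies.

In (3), the Higgs bundle is a coherent sheaf on the cotangent bundle which is finite and flat over the base, hence Cohen--Macaulay. Near $z$ it has length one at the generic points of $X_a$ and no other associated points. So it is an $\OO_{X_a}$-module of rank one there, and we complete its stalk.
\end{proof}

The next lemma is a uniform version of the covering trick in \cite{HLZ}.

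\begin{lem}\label{poles}
Let $D\subseteq X$ be a simple normal crossing divisor and let $m\ge1$. Cover $D$ by finitely many open sets, each with \'etale coordinates $x_i$ in which $D$ is given by $x_1\cdots x_r=0$. Let $K'/K$ be a finite extension containing $m$-th roots of all these $x_1,\dots,x_r$, and let $X'$ be a smooth projective model of $K'$. Then $\sE_{X'}$ contains every form $\omega$ of the first kind which is integral on $X\setminus D$ and satisfies $[K(\omega):K]\le m$.
\end{lem}

\begin{proof}
We may assume that $X'\to X$ is a morphism. In one of the charts write $\omega=\sum f_i\,dx_i$. Extend the order of vanishing along a component of $\{x_j=0\}$, $j\le r$, to a valuation $v$ of $K(\omega)$, with ramification index $e\le m$ and uniformizer $z$. The form $\omega$ is a $v$-integral combination of $dz$ and the $dx_i$ with $i\ne j$. Also $dz/z$ is a $v$-integral combination of $dx_j/x_j$ and the same $dx_i$. Thus $v(f_j)\ge1/e-1$, and $v(f_i)\ge0$ for $i\ne j$.

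It follows that $f_ix_i^{1-1/m}$ for $i\le r$, and $f_i$ for $i>r$, are integral over the chart. We conclude by the identity $f_i\,dx_i=mf_ix_i^{1-1/m}\,d(x_i^{1/m})$.
\end{proof}

\section{Splitting fields of spectral data}

In this section we bound the fields over which spectral data split. Call a subfield of $\Kb$ \emph{small} if it is a compositum $K'\overline{K_0}$, where $K'/K$ is finite and $\overline{K_0}$ is the algebraic closure of a field $k\subseteq K_0\subseteq K$ of transcendence degree at most two.

\subsection{Arbitrary rank}
The following argument is of Castelnuovo--de Franchis type, as in \cite{Cat}. For $c(X)=0$, compare the work of Kebekus, Rousseau and Touzet \cite{KRT} on irregularities of special pairs. We use Bogomolov's inequality \cite{Bog}: a line bundle $N\subseteq\Omega^r_X$ satisfies $\kappa(N)\le r$.

\begin{prop}\label{core}
There are a subfield $K_0\subseteq K$ of transcendence degree at most $c(X)$ over $k$ and a finite extension $K'/K$ such that every spectral datum on $X$, of any rank, splits over $K'\overline{K_0}$.
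\end{prop}

\begin{proof}
Let $V\subseteq\sE_X$ be a finite dimensional Galois stable subspace, and put
\[
\mathcal R_V=\ker\big(\Kb\otimes_kV\to\Omega_{\Kb/k}\big).
\]
This is a $\Kb$-point of a Grassmannian of $V$. Let $F_V\subseteq\Kb$ be the algebraic closure of its field of definition over $k$. The Galois group preserves $\mathcal R_V$ and acts $k$-linearly on $V$, so it preserves $F_V$. Taking symmetric functions of conjugates shows that $F_V$ is the algebraic closure of $F_V\cap K$. Let $p$ be its transcendence degree, and set $V_0=V\cap(\Kb\cdot\Omega_{F_V/k})$.

We first show that $\mathcal R_V=\mathcal R_{V_0}$. Choose a smooth projective model $Y$ of a finite extension of $K$ over which $V$ is defined, with a morphism $Y\to T$ such that $k(T)=F_V\cap k(Y)$. Its general fibre $Y_t$ is smooth and connected. The classes of the restrictions of a regular one-form on $Y$ to the fibres are horizontal for the Gauss--Manin connection. So, over the open set where $T$ and the morphism are smooth, a form which restricts to zero on one fibre does so on all. Hence $V_0$ is the kernel of $V\to H^0(Y_t,\Omega^1_{Y_t})$ for general $t$. Now $\mathcal R_V$ defines a rational map from $T$ to the Grassmannian. Its value at a general $t$ consists of forms which vanish at a general point of $Y_t$, and it is therefore contained in $V_0$. This proves the assertion.

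Next we show that $p\le c(X)$. The space $V_0$ is Galois stable, so its $\Kb$-span is defined over $K$. The span has dimension $r\le p$, and its determinant defines a saturated line bundle $N\subseteq\Omega^r_X$. Let $\pi$ be the normalization of $X$ in $k(Y)$. Since the forms in $V_0$ are integral, $\bigwedge^rV_0$ gives sections of $\pi^*N$. Their ratios are the ratios of the Pl\"ucker coordinates of $\mathcal R_{V_0}=\mathcal R_V$. Therefore
\[
p\le\kappa(\pi^*N)=\kappa(N)\le r\le p ,
\]
and so $p\le c(X)$.

If $V\subseteq V'$, then $\mathcal R_V=\mathcal R_{V'}\cap(\Kb\otimes V)$, so $F_V\subseteq F_{V'}$. Hence $F_V$ is a fixed field $F$ for all sufficiently large $V$. Put $K_0=F\cap K$ and $\sE_0=\sE_X\cap(\Kb\cdot\Omega_{F/k})$. All $\Kb$-linear relations among elements of $\sE_X$ lie in $\Kb\otimes\sE_0$. A complement of $\sE_0$ in $\sE_X$ thus has dimension at most $\dim X$, and it is defined over a finite extension $K'$.

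Finally, write $\omega\in\sE_0$ as $\sum f_i\,dt_i$, where $(t_i)$ is a transcendence basis of $K_0$. Since $d\omega=0$, every derivation of $\Kb$ over $F$ kills the $f_i$. Thus $f_i\in F=\overline{K_0}$.
\end{proof}

\subsection{Rank three}
Here we use the quotient of the Albanese variety determined by a spectral datum, a construction familiar from the Katzarkov--Zuo reduction \cite{Zuo}.

\begin{prop}\label{three}
For every $X$ there are finitely many small fields such that each $a\in\sA^3_X(k)$ with nonabelian monodromy group splits over one of them.
\end{prop}

\begin{proof}
By Noetherian induction, it suffices to treat the general $k$-points of an irreducible closed subvariety $T\subseteq\sA^3_X$. Let $k'$ be an algebraic closure of $k(T)$, and let $a=[\omega_1]+[\omega_2]+[\omega_3]$ be the tautological datum on $X_{k'}$. A splitting of $a$ on a cover spreads out over a variety dominating $T$, and so specializes to the general points of $T$. In particular, if the monodromy group $G$ of $a$ is abelian, the same holds at these points. We may therefore assume that $G=\mathfrak S_3$.

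Let $\pi:Y\to X_{k'}$ be the normalization in the splitting field, and let $\widetilde Y\to Y$ be an equivariant resolution. The differences $\omega_i-\omega_j$ span a copy $V$ of the two-dimensional irreducible representation of $G$. Let $A$ be the quotient of ${\rm Alb}(\widetilde Y)$ by the largest abelian subvariety on which $V$ vanishes. The map $\widetilde Y\to A$ contracts every curve on which $V$ vanishes. By integrality, these include all curves contracted in $Y$. We obtain a morphism $u:Y\to A$, equivariant for an action of $G$ on $A$ by affine automorphisms. Write $\bar g$ for the linear part of $g\in G$.

For a $3$-cycle $\rho$, the space $V$ vanishes on the image of $1+\bar\rho+\bar\rho^2$, so this endomorphism is zero. Thus $(1-\bar\rho)(1-\bar\rho^2)=3$, and $\rho$ has finitely many fixed points on $A$. For a transposition $\sigma$ put $u_\sigma=u-u\circ\sigma$, which is $(1-\bar\sigma)u$ up to translation. If $\sigma'$ is another transposition, then $(1-\bar\sigma,1-\bar\sigma')$ has finite kernel. Since $\sigma$ and $\sigma'$ are conjugate, we get
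\[
\dim u(Y)\le2\dim u_\sigma(Y).
\]
Let $X_{k'}\to S$ be the Stein factorization of $X_{k'}\to A/G$, so that $\dim S=\dim u(Y)$.

\smallskip
\emph{Case 1: $\dim S\le2$.} Spread out $X_{k'}\to S$, together with an ample class on $S$, and specialize to a general $k$-point. This gives a contraction $X\to S_0$ onto a normal projective variety. On $X_{k'}$, the pullbacks of the two ample classes are numerically equivalent. The two contractions therefore contract the same curves, and $S=(S_0)_{k'}$. The forms in $V$ come from $u(Y)$, whose function field is algebraic over $k'(S)$, and $G$ acts faithfully on $V$. Hence $a$ splits after base change to a finite cover of $(S_0)_{k'}$. The general points of $T$ then split over $K\overline{k(S_0)}$.

\smallskip
\emph{Case 2: $\dim S\ge3$.} We claim that every component $B$ of the branch divisor of $\pi$ is defined over $k$. Suppose not. By specialization, $B$ is algebraically equivalent to an effective divisor defined over $k$, which cannot contain $B$. Thus $B^2$ has nonnegative intersection with products of nef classes.

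Let $d=\dim X$, let $H$ be very ample on $X_{k'}$, and let $M$ be the pullback of a very ample divisor on $S$. Let $\Sigma$ be the intersection of a general member of $|M|$ with $d-3$ general members of $|H|$. By Bertini's theorems, $Y_\Sigma=\pi^{-1}(\Sigma)$ is an irreducible normal surface. We note three properties.
\begin{enumerate}
\item[(i)] No $3$-cycle has a fixed point on $Y_\Sigma$. Indeed, the fixed points in $Y$ lie over finitely many points of $S$.
\item[(ii)] Each $u_\sigma$ is generically finite on $Y_\Sigma$. Indeed, $\dim u_\sigma(Y)\ge2$, and $\pi^*M$ comes from an ample divisor on the Stein factorization of $u$, which has dimension at least three. So the image under $u_\sigma$ still has dimension at least two after each cut.
\item[(iii)] $B$ meets $\Sigma$. Otherwise $B\cdot M\cdot H^{d-2}=0$. Since $M^2\cdot H^{d-2}>0$, the Hodge index theorem would give $B^2\cdot H^{d-2}<0$.
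\end{enumerate}
By (i) and (iii), the inertia groups over $B$ have order two, and
\[
\pi^*B|_{Y_\Sigma}=R_1+R_2+R_3,
\]
where the $R_i$ are disjoint nonzero effective Cartier divisors, supported in the fixed loci of the three transpositions. Each $R_i$ is contracted by the corresponding $u_\sigma$, so $R_i^2<0$ by (ii). But $\sum R_i^2=6\,B^2\cdot\Sigma\ge0$. This contradiction proves the claim.

By purity, $\pi$ is \'etale over $U_{k'}$ for some dense open $U\subseteq X$. In characteristic zero every finite \'etale cover of $U_{k'}$ comes from $U$. Hence the general points of $T$ split over one finite extension of $K$.
\end{proof}

\section{The image of the Hitchin morphism on a birational model}

We now show that one blow-up suffices for each small field, and deduce the main theorem.

\begin{prop}\label{flatten}
Let $K'\overline{K_0}$ be a small field. There is a birational morphism $X'\to X$, with $X'$ smooth and projective, such that every spectral datum which splits over $K'\overline{K_0}$ is realized on $X'$.
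\end{prop}

\begin{proof}
We first remove multiple fibres in the standard way. By flattening \cite{RG} and resolution of singularities, there are a smooth projective model $S$ of $K_0$ and a normal projective model $X_*$ of $K$, with a morphism $X_*\to X$ and an equidimensional morphism $X_*\to S$. Let $X'_*$ be the normalization of $X_*$ in $K'$. Choose a reduced divisor $D\subseteq S$ such that $X'_*\to S$ is smooth at all codimension one points not lying over $D$. After blowing up points of $D$ and replacing $X_*$ by the normalized main component of its base change, we may assume that $D$ has simple normal crossings.

Let $m$ be a common multiple of the multiplicities in the pullback of $D$ to $X'_*$. By Kawamata's covering lemma \cite[Theorem 17]{Kaw}, there is a finite cover $S_1\to S$, with $S_1$ smooth, on which the pullback of $D$ is divisible by $m$. Embed $k(S_1)$ in $\overline{K_0}$, and let $\nu:X_1\to X_*$ be the normalization in $K'k(S_1)$. The morphism $X_1\to S_1$ is equidimensional, so it sends codimension one points to points of codimension at most one. By Abhyankar's lemma it is smooth at all codimension one points of $X_1$.

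Put $\mathcal N=\nu_*\OO_{X_1}$. Choose a birational morphism $\mu:X'\to X_*$, with $X'$ smooth and projective, such that $\mu^*\mathcal N/{\rm torsion}$ is locally free. We show that this $X'$ works.

Let $\omega\in\sE_X$ be defined over $K'\overline{K_0}$. Then $K(\omega)\subseteq k(X_1)k(T)$ for some finite normal cover $T\to S_1$. As $S_1$ is smooth of dimension at most two, $T\to S_1$ is flat. Therefore $X_1\times_{S_1}T$ is finite and flat over $X_1$, and it satisfies Serre's condition $(S_2)$. At its codimension one points it is smooth over $T$. So it is normal, and its component $Y_1$ with function field $k(X_1)k(T)$ is flat over $X_1$. Projective modules of constant rank over a semilocal ring are free. Hence each stalk of the direct image of $\OO_{Y_1}$ on $X_*$ is a direct sum of copies of the stalk of $\mathcal N$.

Let $\mathcal B$ be the integral closure of $\OO_{X_*}$ in $K(\omega)$. The normalized trace makes $\mathcal B$ a direct summand of this direct image. It follows that
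\[
E=\mu^*\mathcal B/{\rm torsion}=\OO_{X'}\cdot\mathcal B\subseteq K(\omega)
\]
is locally free. The algebra $\mathcal B$ contains the coefficients of $\omega$ in local bases of $\Omega^1_X$, so $E$ contains its coefficients in local bases of $\Omega^1_{X'}$. By Lemma \ref{corr}(1), $a_\omega$ is realized on $X'$. Taking direct sums finishes the proof.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth projective variety. There is a birational morphism $X'\to X$, with $X'$ smooth and projective, such that $sd^n_{X'}$ is surjective for $n\le3$, and for all $n$ if $c(X)\le2$. The same holds on every smooth projective variety with a birational morphism to $X'$.
\end{thm}

\begin{proof}
Birational models have the same spectral data, and a realization pulls back to every higher model. If $c(X)\le2$, the field in Proposition \ref{core} is small, and Proposition \ref{flatten} applies. In general, apply Proposition \ref{flatten} to each of the finitely many fields in Proposition \ref{three}, and let $X'$ dominate the resulting models. The remaining data of rank at most three have abelian monodromy, and they are realized by Lemma \ref{corr}(2).
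\end{proof}

\section{Local obstructions}

In this section we construct the two singularities used in the counterexamples. Let $k_1$ be any field of characteristic zero. Let $\pi:\Sigma\to\PP^2_{k_1}$ be a finite morphism of degree $r$ from a smooth geometrically connected surface, and put $H=\pi^*\OO(1)$. We have a finite extension of normal graded domains
\[
P=k_1[y_1,y_2,y_3]\subseteq R=\bigoplus_{j\ge0}H^0(\Sigma,jH).
\]
A hat denotes completion at the vertex; note that $\widehat R$ is again a normal domain. We call a graded $P$-subalgebra $R'\subseteq R$ \emph{full} if $R'_{\mathfrak p}=R_{\mathfrak p}$ for every height one prime $\mathfrak p$ of $P$.

\subsection{Cones without Cohen--Macaulay modules of rank one}
For a bundle $V$ of rank $r$ on $\PP^2$, put $\Delta(V)=c_1(V)^2-2r\ch_2(V)$. This is unchanged by twisting. We say that $\pi$ is \emph{obstructed} if, for every line bundle $L$ on $\Sigma$, we have $\Delta(\pi_*L)\ge0$ and $\pi_*L$ is not of the form $\OO(i)^{\oplus r}$.

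The next lemma is a rank one variant of the arguments of Anghel \cite{An1}, Chen \cite{Ch} and OpenAI \cite{OAI}, which are surveyed in \cite{An2}. The comparison with a trivial bundle along the exceptional plane appears in \cite{OAI}. We give a proof because we need the case of equality.

\begin{lem}\label{noMCM}
If $\pi$ is obstructed and $R'\subseteq R$ is full, then $\widehat{R'}$ has no maximal Cohen--Macaulay module of rank one.
\end{lem}

\begin{proof}
Such a module $M$ is free of rank $r$ over $\widehat P$. It is stable under $\widehat R$ in codimension one, so it is an $\widehat R$-module. Let $Z$ be the blow-up of the closed point of $\Spec\widehat P$, with exceptional divisor $D=\PP^2$ and ideal $I=\OO_Z(-D)$. The scheme $Z'=Z\times_{\PP^2}\Sigma$ is regular, it is finite and flat over $Z$, and $Z'\setminus\Sigma$ is the punctured spectrum of $\widehat R$. There $M$ defines a line bundle, which we extend to $Z'$. Its direct image is a vector bundle $V$ on $Z$ with $V|_D=\pi_*L$ for a line bundle $L$. Outside $D$, the bundle $V$ agrees with the trivial bundle $V_0=M\otimes_{\widehat P}\OO_Z$.

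The images $F_i$ of $V_0\cap I^{-i}V$ in $V_0|_D$ form a finite increasing filtration, with quotients
\[
G_i=\frac{V_0\cap I^{-i}V}{(IV_0\cap I^{-i}V)+(V_0\cap I^{1-i}V)} .
\]
Likewise the images of $I^iV_0\cap V$ filter $V|_D$, with quotients $G_i\otimes I^i=G_i(i)$. Let $r_i$ and $d_i$ be the rank and degree of $G_i$. Since $\sum\ch(G_i)=r$, we obtain
\[
\Delta(V|_D)=\Big(\sum ir_i\Big)^2-r\sum i^2r_i-2r\sum id_i .
\]
Here $\sum id_i=-\sum\deg F_i\ge0$, because the $F_i$ are subsheaves of a trivial bundle. By the Cauchy--Schwarz inequality, $\Delta(V|_D)\ge0$ is possible only if a single $r_i$ is nonzero. In that case $V=I^iV_0$ at the generic point of $D$, and hence everywhere. Then $\pi_*L=\OO(i)^{\oplus r}$, a contradiction.
\end{proof}

\begin{exmp}\label{ex1}
Let $k_1=k$, and let $\Sigma$ be Hirzebruch's $(\mathbb Z/7)^5$-cover of the quintic del Pezzo surface, branched along its ten lines \cite{Hir}. It carries an ample, globally generated divisor $H$, the reduced preimage of a pentagon of lines, with
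\[
H^2=5\cdot7^3<13\cdot7^3=K_\Sigma^2-8\chi(\OO_\Sigma).
\]
This polarized surface is due to Anghel; see \cite[Corollary 4.3]{An1} and \cite[\S4]{An2}. It is defined over $\overline{\mathbb Q}$. Three general sections of $H$ define $\pi$, with $r=H^2$.

We compute the minimum over real $t$ of the polynomial $\chi(L+tH)$ in two ways. By Riemann--Roch on $\PP^2$ it equals $-\Delta(\pi_*L)/2r-r/8$. By Riemann--Roch and the Hodge index theorem on $\Sigma$ it is at most $\chi(\OO_\Sigma)-K_\Sigma^2/8$. Thus $\Delta(\pi_*L)>0$, and $\pi$ is obstructed.
\end{exmp}

\begin{exmp}\label{ex2}
Let $k_1=k(\beta_0,\dots,\beta_3)$, and let $C$ be the plane cubic over $k_1$ defined by
\[
\Phi(e_1,e_2,e_3)=e_3^3+e_1^2e_3+\sum_{i=0}^3\beta_ie_1^ie_2^{3-i}.
\]
The hypersurface $\Phi=0$ in $\PP^2\times\Aff^4$ is an affine bundle over $\PP^2\setminus\{(0:0:1)\}$. Hence $C$ is smooth and ${\rm Pic}(C)$ is generated by $\OO_C(1)$. Let $\Sigma\subseteq C\times\PP^2$ be the divisor $\sum y_ie_i=0$, and let $\pi$ be the second projection, of degree $3$.

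Since $\Sigma$ is a projective bundle over $C$, every line bundle on it is the pullback $L_j$ of some $\OO_C(j)$, up to a multiple of $H$. The equation of $\Sigma$ gives $[\pi_*L_j]=3j[\OO]-(3j-3)[\OO(-1)]$ in $K$-theory. So $\Delta(\pi_*L_j)=9j(j-1)\ge0$, with equality only for $j=0,1$. The bundle $\pi_*L_0$ has a nonzero section and negative degree, so it is not $\OO(i)^{\oplus3}$. By adjunction $\omega_{\Sigma/\PP^2}=L_1(H)$, so $\pi_*L_1$ is a twist of the dual of $\pi_*L_0$. Thus $\pi$ is obstructed.
\end{exmp}

\subsection{From cones to spectral covers}
The derivations $\partial_i=\partial/\partial y_i$ extend to the fraction field of $R$. Multiplying by the equation of the branch locus to make derivatives regular is a device from \cite[\S3]{HLZ}. The following version needs no additional variables.

\begin{lem}\label{full}
Let $\delta\in P$ be a nonconstant squarefree homogeneous polynomial such that $R$ is unramified over the height one primes not containing $\delta$. Let $h\in R$ be homogeneous. For each height one prime $\mathfrak p$ of $P$, assume that
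\begin{enumerate}
\item[(a)] if $\delta\in\mathfrak p$, then $R_{\mathfrak p}=P_{\mathfrak p}[h]$;
\item[(b)] if $\delta\notin\mathfrak p$, then the differences of the $r$ conjugates of $h$ vanish to order at most one over $\mathfrak p$.
\end{enumerate}
Put $f=\delta h$ and $\xi_i=\partial_if$. Then $R'=P[\xi_1,\xi_2,\xi_3]$ is a full subalgebra of $R$, and $(\deg f)f=\sum y_i\xi_i$.
\end{lem}

\begin{proof}
The derivations $\delta\partial_i$ are logarithmic along the branch locus, so they preserve $R$. Hence $\xi_i\in R$. The last formula is Euler's identity. It remains to show that the $\xi_i$ separate the geometric points and the tangent vectors of the fibre over each $\mathfrak p$.

Suppose that $\delta\notin\mathfrak p$. The fibre is then \'etale. A difference of two conjugates of $f$ has order zero or one. In both cases one of its partial derivatives is a unit, in the first case by Euler's identity.

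Suppose that $\delta\in\mathfrak p$. Choose $i$ such that $\partial_i\delta\notin\mathfrak p$, and put $\partial=(\partial_i\delta)^{-1}\partial_i$. Then $\partial f=h+\delta\partial h$. Consider a local ring of $R$ over $\mathfrak p$, with uniformizer $z$ and ramification index $e$. The derivation $\delta\partial$ maps this ring into $(z)$, and $\delta\partial z\equiv z/e$ modulo $z^2$. So $\partial f$ has the same residue as $h$. If $e>1$, its differential in $\Omega_{R/P}$ modulo $z$ is $(1+1/e)\,dh$. By (a), $\partial f$ generates $R_{\mathfrak p}$.
\end{proof}

If $k_1=k$ and $\delta$ is the reduced equation of the branch curve, then a general $h$ of large degree satisfies both conditions. Indeed, the fibre of $\pi$ over a general point of each branch component is curvilinear. A general $h$ generates its coordinate ring, which gives (a). For (b), apply Bertini's theorem to the base point free system of differences $h(s)-h(s')$ on the smooth surface of pairs $s\ne s'$ with $\pi(s)=\pi(s')\notin\{\delta=0\}$.

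\section{Spectral data with moving singularities}

In this section we prove Theorem \ref{B}. Fix $f$ and $R'$ obtained from Example \ref{ex1} and Lemma \ref{full}. Then $L_0=\Spec R'$ is a threefold in $\Aff^3_y\times\Aff^3_\xi$ with vertex at the origin. We regard $f$ as the polynomial $(y\cdot\xi)/\deg f$. On the smooth locus of $L_0$ we have $df=\xi\cdot dy$.

We also fix a smooth projective fourfold $W$ and a point $w_0\in W$ such that
\begin{equation}\tag{$*$}
\mathcal H:=H^0(W,\Omega^1_W)\longrightarrow T^*_{w_0}W\oplus T^*_wW\quad\text{is surjective for all }w\ne w_0 .
\end{equation}
A general complete intersection of twelve sufficiently ample divisors in an abelian variety of dimension $16$ has this property. Indeed, $(*)$ says that the two tangent spaces meet trivially in the Lie algebra. Pairs of $4$-planes in $k^{16}$ which meet nontrivially have codimension $9$, and the first order jets of the equations at two distinct points are independent. So a given pair of points is a bad pair on $W$ in codimension $24+9$, while the pairs of points form a family of dimension $32$.

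We will turn each $\alpha\in\mathcal H$ into a spectral cover by means of a conic Lagrangian correspondence, as in the microlocal calculus of kernels \cite{KS}.

\subsection{The correspondence}
Let $v_0,\dots,v_3$ be \'etale coordinates on a neighbourhood $W^\circ$ of $w_0$, vanishing at $w_0$. Write points of $T^*\Aff^3\times T^*W$ as $(x,\eta;w,\zeta)$, with $\zeta=\sum\zeta_i\,dv_i$ over $W^\circ$. On the open set where $w\in W^\circ$ and $\zeta_0\ne0$, define
\[
s_i=\zeta_i/\zeta_0,\qquad y_i=x_i-s_i,\qquad \xi_i=-v_i\qquad(i=1,2,3).
\]
Let $\Lambda^\circ$ be the closed subscheme of this open set given by
\[
(y,\xi)\in L_0,\qquad v_0=f(y,\xi)+s\cdot\xi,\qquad\eta=\zeta_0\,\xi .
\]
It is \'etale over $L_0\times\Aff^3_s\times\mathbb G_m$, hence reduced of pure dimension $7$. Let $\Lambda$ be its closure in $T^*\Aff^3\times T^*W$. It is stable under scaling of $(\eta,\zeta)$. On the smooth locus of $\Lambda^\circ$ the two tautological one-forms agree:
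\[
\sum_{i=0}^3\zeta_i\,dv_i=\zeta_0(dv_0-s\cdot d\xi)=\zeta_0\,\xi\cdot(dy+ds)=\eta\cdot dx .
\]
They then agree on the smooth locus of every subvariety of $\Lambda$, since such a subvariety is dominated by a subvariety of a resolution of $\Lambda$.

In particular, $\eta$ vanishes on each component of $\Lambda\cap\{\zeta=0\}$ which dominates $\Aff^3$. Also $\Lambda\cap\{\eta=0\}$ has dimension at most $6$. So we can choose a dense open set $U\subseteq\Aff^3$, on which $1+x_1^3$ does not vanish, such that
\begin{enumerate}
\item[(i)] over $U$, the set $\Lambda$ has no point with $\zeta=0$ and $\eta\ne0$;
\item[(ii)] for each $x\in U$, the set $\{(w,\zeta)\mid(x,0;w,\zeta)\in\Lambda\}$ has dimension at most $3$.
\end{enumerate}
For $\alpha\in\mathcal H$, let $\Lambda_\alpha\subseteq T^*U\times W$ be the scheme cut out on $\Lambda|_U$ by $\zeta=\alpha(w)$. Let $L_\alpha\subseteq T^*U$ be its image, a closed set with the reduced structure.

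\begin{lem}\label{family}
There is an integer $n_0$ such that, for every $\alpha$, the map $L_\alpha\to U$ is finite and its geometric generic fibre consists of at most $n_0$ forms, all of the first kind.
\end{lem}

\begin{proof}
By (i) and homogeneity, $\Lambda|_U$ is finite over $U\times T^*W$. The total space of the family $\Lambda_\alpha$ is therefore proper over $U\times\mathcal H$. Its image in $T^*U\times\mathcal H$ is proper and affine, hence finite, over $U\times\mathcal H$. This gives the finiteness and the bound.

Each component of $L_\alpha$ is the image of a subvariety of $\Lambda_\alpha$ of the same dimension. On that subvariety, $\eta\cdot dx$ is the pullback of the regular form $\alpha$ from the projective variety $W$. So it is of the first kind.
\end{proof}

\begin{lem}\label{moving}
For every $x^0\in U(k)$ there is $\alpha\in\mathcal H$ such that $(x^0,0)\in L_\alpha$ and $\widehat\OO_{L_\alpha,(x^0,0)}\cong\widehat{R'}$.
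\end{lem}

\begin{proof}
Take $\alpha$ general in the affine space of forms with $\alpha(w_0)=dv_0+\sum x^0_i\,dv_i$. Then $\ell=(x^0,0,w_0)$ lies in $\Lambda_\alpha$. By $(*)$, prescribing $\alpha(w)$ at a point $w\ne w_0$ imposes four conditions on this affine space. By (ii), $\ell$ is thus the only point of $\Lambda_\alpha$ over $(x^0,0)$.

Near $w_0$ write $\alpha=\gamma(v)\big(dv_0+\sum s_i(v)\,dv_i\big)$, where $\gamma$ and the $s_i$ are power series with $\gamma(0)=1$ and $s(0)=x^0$. With $y=x-s(v)$, the completion of $\Lambda_\alpha$ at $\ell$ is given by
\[
(y,\xi)\in L_0,\qquad v_0=f(y,\xi)+s(v)\cdot\xi,\qquad\eta=\gamma(v)\,\xi .
\]
The right side of the middle equation lies in the ideal $(\xi)$. By the implicit function theorem, this equation expresses $v_0$ as a power series in $(y,\xi)$ which lies in $(\xi)$. Hence $\widehat\OO_{\Lambda_\alpha,\ell}\cong\widehat{R'}$.

Moreover $\eta$ is a unit times $\xi$, and $x-x^0\equiv y$ modulo $(\xi)$. So the fibre of the proper map $\Lambda_\alpha\to T^*U$ over $(x^0,0)$ is the reduced point $\ell$. The map is therefore a closed immersion over a neighbourhood of $(x^0,0)$. Since $\widehat{R'}$ is reduced, the lemma follows.
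\end{proof}

\subsection{The threefold}

\begin{thm}\label{nomodel}
There is a smooth projective threefold $X$ such that the following holds. For every smooth projective $X'$ with a dominant rational map to $X$, every dense open $U'\subseteq X'$ and every $n\ge n_0$, some $a\in\sA^n_{X'}(k)$ is not realized on $U'$.
\end{thm}

\begin{proof}
Apply Lemma \ref{poles}, with $m=n_0$, to a smooth projective compactification of $U$ with simple normal crossing boundary. Choose the field $K'$ to contain $\sqrt{1+x_1^3}$, and let $X$ be a smooth projective model of it. By Lemma \ref{family}, the generic fibre of $L_\alpha$ defines a multiplicity free spectral datum $a_\alpha$ on $X$, of some rank $n_\alpha\le n_0$, for every $\alpha$ at once. The form $\omega_0=dx_1/\sqrt{1+x_1^3}$ is regular on $X$, since it comes from an elliptic curve.

Choose a closed point $x'\in U'$ at which the rational map $X'\dashrightarrow U$ is defined and smooth. Let $x^0$ be its image, and take $\alpha$ as in Lemma \ref{moving}. As $\widehat{R'}$ is a three-dimensional domain, exactly one component of $L_\alpha$ passes through $(x^0,0)$, and it dominates $U$. Let $a$ be the pullback to $X'$ of $a_\alpha+(n-n_\alpha)[\omega_0]$.

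The form $\omega_0$ does not vanish at $x'$. So near $(x',0)$ the spectral cover $X'_a$ is $L_\alpha\times_UX'$, with multiplicity one. Its complete local ring there is $\widehat{R'}[[t_1,\dots,t_e]]$, where $e=\dim X'-3$. If $a$ were realized on $U'$, this ring would have a maximal Cohen--Macaulay module $M$ of rank one, by Lemma \ref{corr}(3). Then $M$ is free of rank $r$ over $\widehat P[[t_1,\dots,t_e]]$. Hence $M/(t_1,\dots,t_e)M$ is a maximal Cohen--Macaulay $\widehat{R'}$-module of rank one, contrary to Lemma \ref{noMCM}.
\end{proof}

\section{Surjectivity is not a birational invariant}

In this section we use Example \ref{ex2} to show that the blow-up in Theorem \ref{main} is needed. The obstruction occurs at a point with residue field $k_1=k(\beta_0,\dots,\beta_3)$.

\begin{thm}\label{notinv}
There are a smooth projective surface $S$ and a smooth projective variety $X$ birational to $S\times\PP^5$ such that $sd^3_X$ is not surjective.
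\end{thm}

\begin{proof}
Let $\Phi$, $P$ and $R$ be as in Example \ref{ex2}, and put $X_0=\Aff^3_y\times\Aff^4_\beta$.

\smallskip
\emph{Step 1: the local spectral cover.} Put $e=(y_2,-y_1,0)$. Put $e'=(0,y_3/y_2,-1)$ where $y_2\ne0$, and $e'=(y_3/y_1,0,-1)$ where $y_1\ne0$. The vectors $e,e'$ form a basis of the plane $y^\perp$, and the two choices of $e'$ differ by a multiple of $e$. Write
\[
\Phi(se+e')=bs^3+\gamma_2s^2+\gamma_1s+\gamma_0 ,
\]
and let $\delta$ be the discriminant of this cubic. A root $s$ generates the fraction field of $R$ over that of $P$. The element $g=bs+\gamma_2/3$ satisfies $g^3+pg+q=0$, where
\[
p=b\gamma_1-\tfrac13\gamma_2^2,\qquad q=b^2\gamma_0-\tfrac13b\gamma_1\gamma_2+\tfrac2{27}\gamma_2^3,\qquad 4p^3+27q^2+b^2\delta=0 .
\]
The functions $g,b,p,q,\delta$ do not depend on the choice of $e'$. So $b,p,q,\delta$ are polynomials on $X_0$, and $g\in R$. They are homogeneous in $y$, with $g,b,p,q,\delta$ of degrees $2,3,4,6,6$.

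Where $y_3\ne0$ and $e'$ is defined, the map $\beta\mapsto(b,\gamma_2,\gamma_1,\gamma_0)$ is an affine isomorphism. In these coordinates $b,p,q,\delta$ are pairwise coprime irreducible polynomials. For $y_3=0$ the cubic is $bs^3-y_2^2s^2-1$, and none of the four vanishes identically there. It follows that $bpq\delta$ is squarefree, and that
\[
k(X_0)=k(p,q,b)(\gamma_2,y_1,y_2,y_3).
\]

We apply Lemma \ref{full} with $h=pg^2$. If $\delta\in\mathfrak p$, then $b,p,q$ are units and the discriminant of $g$ has order one. So $g$ generates $R_{\mathfrak p}$, and so does $h$, because $g=-q/(g^2+p)$. If $\delta\notin\mathfrak p$, write $g_1,g_2,g_3$ for the conjugates of $g$. Then $h_1-h_2=-pg_3(g_1-g_2)$, while $g_1g_2g_3=-q$ and $\prod_{i<j}(g_i-g_j)^2=b^2\delta$. So the order of $h_1-h_2$ is at most that of $pqb$, which is at most one. Thus, for
\[
f=\delta pg^2,\qquad\xi_i=\partial_if,
\]
the algebra $R'=P[\xi_1,\xi_2,\xi_3]$ is full.

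\smallskip
\emph{Step 2: descent to a surface.} Give $p,q,b,\delta$ the new weights $2,3,5,-4$, so that $g$ has weight $1$ and $f$ has weight $0$. The ring $k[p,q,b,\delta]$ is a normal graded hypersurface ring. Let $S_0$ be the spectrum of its weight zero part. This is a normal affine surface. Its function field $K_0$ is the weight zero part of $k(p,q,b)=K_0(q/p)$, so $k(X_0)$ is purely transcendental of degree $5$ over $K_0$. The morphism $X_0\to S_0$ sends $\{0\}\times\Aff^4$ to a point $o$. The elementary symmetric functions of the three conjugates of $f$ are regular on $S_0$ and vanish at $o$.

We claim that $df$ is integral at every divisorial valuation $v$ of $K_0$ with centre on $S_0$. Since $f$ is integral over $S_0$, this holds if $K_0(f)$ is unramified at $v$. It also holds if $v(f)\ge1$ for every extension of $v$, because logarithmic derivations preserve integral elements. We check that one of these cases occurs.

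Multiply $p,q,b,\delta,g$ by $\lambda^2,\lambda^3,\lambda^5,\lambda^{-4},\lambda$, where $\lambda\in(p/q)K_0^\times$. This does not change $f$, and it puts $p,q,b,\delta$ in $K_0$. We choose $\lambda$ so that
\[
m=\min\{v(p)/2,\ v(q)/3,\ v(b)/5\}\in[0,1).
\]
The functions $p^2\delta$, $q^4\delta^3$ and $b^4\delta^5$ are regular on $S_0$, so $v(\delta)\ge-4m$. Put $w=\min\{v(p)/2,v(q)/3\}$. Then $v(g)\ge w$ and $v(\delta)\ge6w-2v(b)$. The last inequality is an equality if $w\notin\mathbb Z$.

Suppose that $m=0$. If $v(p\delta)>0$, then $v(f)\ge1$. Otherwise the cubic of $g$ has no triple root modulo $v$ and its discriminant has even order, so the extension is unramified.

Suppose that $m>0$. If $m<v(b)/5$, then $w=m\notin\mathbb Z$ and $v(\delta)=6m-2v(b)<-4m$, which is impossible. So $v(b)=5m$. Using $v(f)\ge8w+v(p)-2v(b)$, we get the following lower bounds.
\[
\begin{array}{c|cccc}
v(b)&v(p)&v(q)&w&v(f)\\\hline
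1&1&1&1/3&5/3\\
2&1&2&1/2&1\\
3&2&2&2/3&4/3\\
4&2&3&1&2
\end{array}
\]
This proves the claim.

\smallskip
\emph{Step 3: a spectral datum on a projective surface.} By Hensel's lemma there is a connected affine \'etale neighbourhood $(S_1,o_1)$ of $(S_0,o)$ such that $1+f^3$ is the square of a unit in $\OO(S_1)\otimes_{\OO(S_0)}\OO(S_0)[f]$. The form
\[
\omega=\frac{df}{\sqrt{1+f^3}}
\]
is then defined over $k(S_1)(f)$. It comes from an elliptic curve, so it is of the first kind. By Step 2 it is integral on a resolution of $S_1$.

Shrink $S_1$ so that it is smooth outside $o_1$. Choose a projective compactification which is smooth outside $o_1$ and has simple normal crossing boundary. Local equations of the boundary components can be chosen to be units at $o_1$. Adjoining their cube roots gives a connected \'etale neighbourhood $(S_2,o_2)$ of $(S_1,o_1)$. By Lemma \ref{poles}, applied on a resolution of the compactification, $\omega\in\sE_S$ for a smooth projective model $S$ of $S_2$.

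\smallskip
\emph{Step 4: conclusion.} The scheme $X_2=X_0\times_{S_0}S_2$ is \'etale over $X_0$, hence smooth. Since $k(X_0)/K_0$ is purely transcendental, $X_2$ is irreducible and birational to $S\times\PP^5$. Let $X$ be a smooth projective compactification of $X_2$. Then $\omega\in\sE_X$.

Let $x\in X$ be the generic point of $\{0\}\times\Aff^4\times\{o_2\}$. Its residue field is $k_1$, so $\widehat\OO_{X,x}=\widehat P$. Let $Q\subseteq\widehat R$ be the $\widehat P$-algebra generated by the coefficients of $\omega$ in the basis $dy_i,d\beta_j$. It contains the elements $\xi_i/\sqrt{1+f^3}$. By Euler's identity it contains $f/\sqrt{1+f^3}$, and hence $f$, which is a power series in this element. Therefore $\widehat{R'}\subseteq Q\subseteq\widehat R$.

Since $\widehat R$ is a local domain of degree $3$ over $\widehat P$, the datum $a=a_\omega$ has rank three, and $Q$ is the complete local ring of $X_a$ at its unique point over $x$. If $a$ were realized on $X$, Lemma \ref{corr}(3) would give a maximal Cohen--Macaulay module of rank one over $Q$, and hence over $\widehat{R'}$. This contradicts Lemma \ref{noMCM} and Example \ref{ex2}.
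\end{proof}

\begin{thebibliography}{99}

\bibitem{An1} C. Anghel, \emph{Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem{An2} C. Anghel, \emph{The recent counterexamples to the Eisenbud--Schreyer--Weyman Ulrich problem (2003) and to Hochster's small Cohen--Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}, arXiv:2610.30027.

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem{Bog} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR-Izv. 13 (1979), 499--555.

\bibitem{Cam} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004), 499--630.

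\bibitem{Cat} F. Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. 104 (1991), 263--289.

\bibitem{Ch} L. Chen, \emph{A local cohomology obstruction to small Cohen--Macaulay modules}, arXiv:2609.24142.

\bibitem{CN} T.-H. Chen and B. C. Ng\^o, \emph{On the Hitchin morphism for higher-dimensional varieties}, Duke Math. J. 169 (2020), 1971--2004.

\bibitem{HL} S. He and J. Liu, \emph{On the spectral variety for rank two Higgs bundles}, arXiv:2310.18934.

\bibitem{HLM} S. He, J. Liu and N. Mok, \emph{The spectral base and quotients of bounded symmetric domains}, arXiv:2401.15852.

\bibitem{HLZ} S. He, J. Liu and S. Zhang, \emph{Local obstructions to the surjectivity of spectral morphisms}, arXiv:2609.17139.

\bibitem{Hir} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

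\bibitem{Hit} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987), 91--114.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{Kaw} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981), 253--276.

\bibitem{KRT} S. Kebekus, E. Rousseau and F. Touzet, \emph{Irregularities of special $\mathcal C$-pairs}, arXiv:2601.07318.

\bibitem{OAI} OpenAI, \emph{A complete local domain without a small Cohen--Macaulay module}, preprint, 2026, github.com/openai/math.

\bibitem{PW1} A. Patel and D. Weissmann, \emph{Stratifying moduli spaces of Higgs bundles and the Hitchin morphism}, arXiv:2601.08597.

\bibitem{PW2} A. Patel and D. Weissmann, \emph{The Hitchin morphism for $K$-trivial varieties}, arXiv:2604.03217.

\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

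\bibitem{Rob} P. Roberts, \emph{Abelian extensions of regular local rings}, Proc. Amer. Math. Soc. 78 (1980), 307--310.

\bibitem{SS} L. Song and H. Sun, \emph{On the image of Hitchin morphism for algebraic surfaces: the case ${\rm GL}_n$}, Int. Math. Res. Not. (2024).

\bibitem{Sun} H. Sun, \emph{Cyclic spectral data}, arXiv:2609.06933.

\bibitem{Zuo} K. Zuo, \emph{Kodaira dimension and Chern hyperbolicity of the Shafarevich maps for representations of $\pi_1$ of compact K\"ahler manifolds}, J. Reine Angew. Math. 472 (1996), 139--156.

\end{thebibliography}

\end{document}
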